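# Determination of the stable dynamical exponents in the holographic model of graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Seo and Sin compared a holographic model with two currents to graphene data and obtained $(z,\theta)=(3/2,1)$, the smallest $z$ allowed at $\theta=1$ by the null energy condition. We determine exactly which exponents are linearly stable. The zero temperature solution is stable at nonzero wave number if and only if an explicit algebraic inequality in $(z,\theta)$ holds. For $\theta=1$ it reads $z\ge z_*\simeq1.7377$. When it fails, every black brane of the model is unstable, at any temperature, density and momentum relaxation. The scaling metric is then also unstable in any Einstein–Maxwell–scalar theory that supports it by electric flux. The growth rate diverges as $(3/2,1)$ is approached. Stability also bounds $z$ in terms of the temperature dependence of the conductivity.

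## I. Introduction

Near charge neutrality the electrons of clean graphene form a strongly interacting fluid [1], which has been modelled holographically with two conserved currents [2]. Such models are built around a quantum critical point with $\omega\sim k^z$ and $s\sim T^{(2-\theta)/z}$. The associated hyperscaling violating (HSV) metric is

$$ds^2=r^{-\theta}\Big(-r^{2z}f\,dt^2+\frac{dr^2}{r^2f}+r^2(dx^2+dy^2)\Big).\tag{1}$$

We call the case $f=1$ the scaling solution.

Song, Seo and Sin [3] used this geometry to determine the exponents of graphene (see also the review [4]). They set $\theta=1$ and found that the fit worsens as $z$ grows. They therefore chose the smallest value permitted by the null energy condition, $z=3/2$. Their determination thus depends on where the allowed region ends. The same edge is the standard bound for holographic hidden Fermi surfaces [5–7]. The metric on it is known to be hard to support with ordinary matter [8,9].

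Modulated instabilities of related geometries have been studied before. Donos and Gauntlett found charge density waves in $AdS_2\times\mathbb R^2$ [10]. Cremonini and Sinkovics, and Cremonini, applied such modes to HSV flows that end in $AdS_2$, with results that depend on the infrared completion [11]. Iizuka and Maeda obtained stripes from an added $F\wedge F$ coupling, and remarked that no sharp onset was known for general exponents [12].

The purpose of this paper is to find the exact edge of the stable region, with no such extra ingredient. We consider

$$z>1,\qquad \theta<2,\qquad \theta<2z-2,$$

and define $m=z-1$, $L=z+1-\theta$, $n=L+1$, and

$$C^2=2mn\Big[1+\frac{(4-\theta)^2}{(2-\theta)(2z-2-\theta)}\Big],\qquad 
\Delta^2=\frac{n^2}4+\frac{2mn^2}{L}+\frac{(L-m)C^2}{2L}.\tag{2}$$

In this range $L>1$, $0<m<L$ and $n>2$. Our results are as follows.

1. The scaling solution of the model of [3] is linearly stable at $k\ne0$ **if and only if**
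$$C\le\Delta+\frac n2+2.\tag{3}$$
2. If (3) fails, all black branes of that model are unstable. So is the scaling solution in any theory of neutral canonical scalars and Maxwell fields that supports it by electric flux.
3. For $\theta=1$, (3) is $z\ge z_*\simeq1.7377$. The point $(3/2,1)$ is not itself a solution, and the growth rate diverges as it is approached.

## II. HSV geometry and its couplings

We consider the class of theories

$$\mathcal L=R-\tfrac12\sum_I(\partial\phi^I)^2+V(\phi)-\tfrac14Z_{ab}(\phi)F^aF^b-\tfrac12Y(\phi)\sum_{i=1}^2(\partial\chi_i)^2,\tag{4}$$

with $Z$ and $Y$ positive. The backgrounds are electric, with $\chi_i=\beta x_i$.

The model of [3] has one dilaton and three gauge fields $A,B_1,B_2$. Its couplings are $V=Ln\,e^{\gamma\phi}$, $Z_A=e^{\lambda\phi}$, $Z_a=\bar Z_ae^{\eta\phi}$ and $Y=e^{-\eta\phi}$, where

$$\nu^2=(2-\theta)(2z-2-\theta),\qquad \lambda=\frac{\theta-4}\nu,\qquad\gamma=\frac\theta\nu,\qquad\eta=\frac\nu{2-\theta}.\tag{5}$$

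Its solutions have $\phi=\nu\ln r$, charge densities $q_A=\sqrt{2mn}$, $Q_1$, $Q_2$, and

$$f=1-M_0r^{-n}-\frac{\beta^2r^{\theta-2z}}{(2-\theta)(2-z)}+\sum_a\frac{Q_a^2\,r^{-2L}}{2\bar Z_a(2-\theta)(z-\theta)},\tag{6}$$

with a logarithm at $z=2$. Note that $C^2=q_A^2(1+\lambda^2)$. At $(3/2,1)$ we have $\nu=0$, so $\lambda$ and $\gamma$ are infinite.

## III. Calculation of the fluctuation energy

Master equations for one scalar and one gauge field were obtained in [13]. We need several fields and axions, so we derive the quadratic action directly. We follow Moncrief's Hamiltonian reduction [14] and use the energy as the test of stability, as in [15].

### A. Reduction to three dimensions

Take the wave vector along $x$, and first consider modes even under $y\to-y$. Write $ds^2=e^{-2u}ds_3^2+e^{2u}dy^2$ and dualize each gauge field to a scalar. Then

$$\mathcal L_3=R_3-\tfrac12|\partial\Phi|^2-\tfrac12H_{ij}\partial\psi^i\partial\psi^j-U.\tag{7}$$

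Here $\Phi=(2u,\phi^I)$, the $\psi^i$ are the dual scalars together with $\chi_1$, and

$$H=e^{-2u}Z^{-1}\oplus Y,\qquad U=-e^{-2u}V+\tfrac12\beta^2e^{-4u}Y.$$

The background is $ds_3^2=-N^2dt^2+b^2(d\rho^2+dx^2)$ with $\psi^i=q^ix$, where $q$ lists the charge densities and $\beta$. For the metric (1),

$$b=e^{2u}=r^{2-\theta},\qquad N=r^L\sqrt f,\qquad d\rho=-\frac{dr}{r^2\sqrt f}.$$

A prime denotes $d/d\rho$. With $h=b'/b$, $\ell=N'/N$ and $\mathcal H=H(q,q)$, the background equations are

$$\begin{gathered}\Phi'^2=2(\ell h-h'),\qquad [N(\ell-h)]'=\tfrac12N\mathcal H,\\
\Phi''+\ell\Phi'=\partial_\Phi(\tfrac12\mathcal H+b^2U),\qquad \tfrac12\Phi'^2+\tfrac12\mathcal H+b^2U=-2h'.\end{gathered}\tag{8}$$

The first equation gives $\sum_I(\phi^{I\prime})^2=\nu^2r^2f$. At $\nu=0$ all scalars are therefore constant, and $\mathcal H$ is bounded at large $r$. The second equation requires $\mathcal H\simeq2mn\,r^2$. So for $z>1$ no theory (4) has this geometry with $\nu=0$, in line with [8].

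At $\beta=0$ the odd modes are $A^a_y$, $\chi_2$ and the twist potential $\varpi$ of $\partial_y$. They add to $-2\mathcal L_3$ the terms

$$e^{-2u}Z(\partial A_y,\partial A_y)+Y(\partial\chi_2)^2+e^{-4u}(\partial\varpi-A^a_y\partial\psi_a)^2.$$

These are already quadratic and have nonnegative energy. Only the even modes can destabilize the scaling solution.

### B. Quadratic action

Use $x$ diffeomorphisms to write the spatial metric as $b^2[e^{2\alpha}d\rho^2+(dx+\zeta d\rho)^2]$. Let $\Xi=(\Phi,\psi)$, with norm given by $1\oplus H$. The potential part of the Hamiltonian constraint is

$$\mathcal C=2\mathcal K'-2\partial_x(\zeta\mathcal K)+2\partial_x^2e^\alpha+\tfrac12e^{-\alpha}\|\Xi'-\zeta\partial_x\Xi\|^2+\tfrac12e^\alpha\|\partial_x\Xi\|^2+b^2e^\alpha U,$$

where $\mathcal K=e^{-\alpha}(h-\partial_x\zeta)$.

Let $\alpha$, $\tau=\partial_x\zeta$, $\varphi=\delta\Phi$ and $\varepsilon=\partial_x\delta\psi$ be proportional to $\cos kx$. Using (8), the linearized constraint is

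$$\mathcal C_1=\frac{(N\Theta)'}N+2(\ell-h)\tau-2k^2\alpha+H(q,\varepsilon)=0,\qquad \Theta=\Phi'\!\cdot\varphi-2h\alpha-2\tau.\tag{9}$$

The second order part of $\int N\mathcal C$ is a positive constant times

$$\begin{aligned}E=\int d\rho\,N\Big\{&\varphi'^2+k^2\varphi^2+k^{-2}|\varepsilon'-\tau q|_H^2+|\varepsilon|_H^2+2(\varphi\cdot\partial H)(q,\varepsilon)+\varphi\cdot\mathcal M\varphi\\
&-2(h'+\ell h)\alpha^2-2\tau(2\ell\alpha-\Phi'\!\cdot\varphi)\\&+2\alpha\big[(\Phi''+\ell\Phi')\cdot\varphi-\Phi'\!\cdot\varphi'+H(q,\varepsilon)\big]\Big\},\end{aligned}\tag{10}$$

where $\mathcal M=\partial_\Phi\partial_\Phi(\frac12\mathcal H+b^2U)$.

A radial diffeomorphism $\xi$, with its compensating shift of $x$, acts as

$$\delta\alpha=\xi'+h\xi,\qquad\delta\tau=-(h\xi)'-k^2\xi,\qquad\delta\varphi=\Phi'\xi,\qquad\delta\varepsilon=-h\xi q.\tag{11}$$

It leaves $\mathcal C_1$ invariant and shifts the lapse by $N'\xi$. Invariance of the action then gives

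$$\delta E=-2\int d\rho\,N'\xi\,\mathcal C_1.\tag{12}$$

Thus $E$ is gauge invariant on constrained data. Conversely, where $N'\neq0$, data at which $E$ is stationary under (11) satisfy the constraint.

Under (11), $\delta\Theta=2D\xi$ with $D=k^2+h(\ell-h)$. By (8), $N(\ell-h)$ increases towards the horizon, where it is nonpositive. Since $h<0$, we have $D\ge k^2$. We may therefore set $\Theta=0$, and (9) becomes algebraic:

$$\alpha=\frac{(\ell-h)\Phi'\!\cdot\varphi+H(q,\varepsilon)}{2D},\qquad\tau=\tfrac12\Phi'\!\cdot\varphi-h\alpha.\tag{13}$$

We use time reparametrizations to remove the $x$ component of the shift. All three gauge conditions fix their parameters algebraically, so they can be imposed in the action. If $\varsigma$ is the radial shift, twice the ADM kinetic term is

$$\frac{b^2}N\Big[(\dot\zeta-\partial_x\varsigma)^2+4h\varsigma(\dot\alpha-\varsigma'-h\varsigma)+|\dot\varphi-\varsigma\Phi'|^2+|\delta\dot\psi|_H^2\Big].$$

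After integration by parts, the $\varsigma^2$ terms cancel by the first equation of (8). With $\Theta=0$ the bracket reduces to $(\dot\zeta+\partial_x\varsigma)^2+\dot\varphi^2+|\delta\dot\psi|_H^2$. The equation for $\varsigma$ removes the first square. The action for the unconstrained fields $\Psi=(\varphi,\varepsilon)$ is therefore

$$S_2\propto\int dt\,\big(\|\dot\Psi\|^2-E[\Psi]\big),\qquad\|\Psi\|^2=\int d\rho\,\frac{b^2}N\big(\varphi^2+k^{-2}|\varepsilon|_H^2\big).\tag{14}$$

This is a wave equation with a symmetric Sturm–Liouville operator, and it fixes what we mean by stability.

- If $E\ge0$ for all smooth $\Psi$ of compact support, the Friedrichs extension (fastest falloff) is nonnegative. Nothing grows exponentially, and we call the background *stable*.
- If $E<0$ for one such $\Psi$, every self-adjoint extension has solutions growing at a rate of at least $\sqrt{-E}/\|\Psi\|$. We call the background *unstable*.

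## IV. Calculation of the stability bound

### A. An identity for the energy

In the scaling solution $\rho=1/r$, and we may rescale to $k=1$. The fields $B_a$ and $\chi_1$ decouple and have positive energy, so we drop them. For the remaining dual scalar we replace $\varepsilon$ by $q_A\varepsilon$.

Put $v=(2-\theta,\nu)$, $c=(-1,-\lambda)$ and $g=|c|^2$. Then $H\propto e^{c\cdot\Phi}$ and

$$\begin{gathered}\rho h=m-L,\qquad\rho\ell=-L,\qquad\rho\Phi'=-v,\qquad\rho^2\mathcal H=q_A^2,\\
c\cdot v=2,\qquad|v|^2=2(L-m)(L-1),\qquad
\rho^2\mathcal M=mn\,c\otimes c-\frac nL(mc-v)\otimes(mc-v).\end{gathered}$$

Define $\vartheta=\rho\,d/d\rho$ and

$$\hat\tau=\rho\tau,\qquad P=c\cdot\varphi,\qquad J=v\cdot\varphi-2L\alpha.$$

Let $w$ be the component of $\varphi$ orthogonal to $c$. Equation (10) becomes

$$\begin{aligned}E=\int\frac{d\rho}{\rho^{n+1}}\Big\{&(\vartheta\varphi)^2+\rho^2\varphi^2+\frac{q_A^2}{\rho^2}(\vartheta\varepsilon-\hat\tau)^2+q_A^2\varepsilon(\varepsilon+2P+2\alpha)+mnP^2\\&-\frac nL(mP-v\cdot\varphi)^2-2n(L-m)\alpha^2-2\hat\tau J+2\alpha(\vartheta+n)\,v\cdot\varphi\Big\}.\end{aligned}\tag{15}$$

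In this measure the adjoint of $\vartheta$ is $n-\vartheta$. Completing the square first in $\hat\tau$ and then in $\varepsilon$ produces

$$S_1=\vartheta\varepsilon-\hat\tau+\frac{\rho^2J}{q_A^2},\qquad S_2=q_A^2(\varepsilon+P+\alpha)+(\vartheta-n)J.$$

In the remainder we substitute $v\cdot\varphi=J+2L\alpha$. The coefficients of $\alpha^2$, $\alpha J$ and $\alpha P$ then all vanish. We obtain $E=E_++E_0$, with

$$E_+=\int\frac{d\rho}{\rho^{n+1}}\Big\{(\vartheta w)^2+\rho^2w^2+\frac{q_A^2S_1^2}{\rho^2}+\frac{S_2^2}{q_A^2}\Big\}\ge0,$$

$$E_0=\int\frac{d\rho}{\rho^{n+1}}\Big\{\frac{(\vartheta P)^2+\rho^2P^2}g-\frac{(\vartheta J)^2+\rho^2J^2}{q_A^2}+2J\vartheta P-mnP^2-\frac nL(mP-J)^2\Big\}.$$

In terms of $X_\pm=\rho^{-n/2}(P/\sqrt g\pm J/q_A)$,

$$E_0=-\int\frac{d\rho}\rho\Big\{X_-(\vartheta^2+C\vartheta+M-\rho^2)X_++\tfrac12e_+X_-^2+\tfrac12e_-X_+^2\Big\},\tag{16}$$

where

$$M=\frac{(L+m)C^2}{4L}-\frac{n^2}4-\frac{mn^2}L,\qquad e_\pm=\frac{(C\pm2n)\big((L+m)C\pm2mn\big)}{4L}.$$

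From (2) one finds

$$2M=C^2-\Delta^2-\frac{n^2}4,\qquad e_+e_-=M^2-\frac{n^2\Delta^2}4.\tag{17}$$

The numbers $n/2\pm\Delta$ are the exponents of the homogeneous deformations studied in [16].

Now define

$$j=\tfrac12\Big(C-\Delta-\frac n2\Big),\qquad\Lambda=\frac{C+\Delta+n/2}{e_+}>0,\qquad G=X_-+\Lambda(\vartheta+j)X_+.$$

These satisfy $\Lambda e_+=2(C-j)$ and $\Lambda e_+j=M-n\Delta/2$. Eliminate $X_-$ from (16) in favour of $G$ and integrate by parts. The coefficient of $(\vartheta X_+)^2$ is

$$\Lambda(C-j)-\tfrac12e_+\Lambda^2=0.$$

The constant coefficient of $X_+^2$ is

$$\Lambda jM-\tfrac12e_+\Lambda^2j^2-\tfrac12e_-=0,$$

by (17). What remains is

$$\boxed{\;E=E_++\int\frac{d\rho}\rho\Big\{\Lambda(1-j)\rho^2X_+^2-G\big(\mathcal DX_++\tfrac12e_+G\big)\Big\}\;}\tag{18}$$

with $\mathcal D=(\vartheta-\Delta)(\vartheta-n/2)-\rho^2$. The bound (3) is precisely $j\le1$.

For the gauge parameter $\xi=\rho^{1+n/2}\hat\xi$, (11) gives

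$$\delta X_\pm=\mp\frac2{q_A}p_\pm(\vartheta)\hat\xi,\qquad\delta G=-\frac2{q_A}\Pi(\vartheta)\hat\xi,\tag{19}$$

where

$$p_\pm(s)=Ls+\frac{Ln}2+m\pm\mu,\qquad\mu=\frac{2mn}C,\qquad\Pi(s)=\Lambda(s+j)p_+(s)-p_-(s).$$

Appendix A shows that $\Pi(0)<0$ always, and that $\Pi(-1)<0$ when $j\le1$. So $\Pi$ has real roots $s_-<0<s_+$, and $s_-<-1$ when $j\le1$.

### B. Stability for $j\le1$

Take any compactly supported $\Psi$, with $\alpha$ and $\tau$ given by (13). Then $G$ has compact support. The Euler equation $\Pi(\vartheta)\hat\xi=q_AG/2$ has a solution proportional to $\rho^{s_+}$ near $0$ and to $\rho^{s_-}$ near $\infty$.

This gauge transformation sets $G=0$. Since $s_+>0$ and $s_-<-1$, it preserves $E$ and produces no boundary terms (Appendix B). Equation (18) then gives

$$E=E_++\Lambda(1-j)\int\rho X_+^2\,d\rho\ \ge0.$$

### C. Instability for $j>1$

Choose a function $X_+=X$ and set $w=S_1=S_2=G=0$. These conditions determine $\varphi$, $\alpha$, $\varepsilon$ and $\tau$ from $X$, and give

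$$E=-\Lambda(j-1)\int\rho X^2\,d\rho<0.$$

It remains to satisfy the constraint. By (12), this is the condition that (18) be stationary under (19):

$$\Pi(-\vartheta)(\vartheta-\Delta)(\vartheta-\tfrac n2)X=\tilde\Pi(-\vartheta)(\rho^2X),\qquad\tilde\Pi=\Pi-2\Lambda(j-1)p_+.\tag{20}$$

Since $\tilde\Pi(0)<\Pi(0)<0$, the roots of $\tilde\Pi$ satisfy $t_-<0<t_+$. Take

$$X=\int_{-i\infty}^{i\infty}\frac{ds}{2\pi i}\,\rho^s\hat X(s),\qquad
\hat X=2^{-s}\,\frac{\Gamma(\frac{\Delta-s}2)\,\Gamma(\frac{n-2s}4)\,\Gamma(\frac{-s_--s}2)\,\Gamma(1+\frac{s+t_+}2)}{\Gamma(1+\frac{s+s_+}2)\,\Gamma(\frac{-t_--s}2)}.\tag{21}$$

The function $\hat X$ is analytic in a strip $-2-\delta\le\operatorname{Re}s\le\delta$ for some $\delta>0$, and it decays exponentially in $\operatorname{Im}s$. It obeys

$$\frac{\hat X(s)}{\hat X(s-2)}=\frac{(s+t_+)(s+t_-)}{(s+s_+)(s+s_-)(s-\Delta)(s-n/2)},$$

which is the Mellin transform of (20). So $X$ is a nonzero real solution.

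Shifting the contour shows that $X$ and its $\vartheta$ derivatives are $O(\rho^\delta)$ at $0$ and $O(\rho^{-2-\delta})$ at $\infty$. By Appendix B, these data can be brought to the gauge $\Theta=0$ and cut off with arbitrarily small change of $E$. This gives a compactly supported $\Psi$ with $E<0$, and completes the proof of (3).

At $j=1$, (20) is solved by $\mathcal DX=0$. The instability therefore sets in through the static mode

$$X=(k\rho)^{(2\Delta+n)/4}K_{(2\Delta-n)/4}(k\rho).$$

As a check, let $z\to\infty$ and $\theta\to2$ with $\lambda$ fixed, which is the $AdS_2\times\mathbb R^2$ limit. Then $C/n\to\sqrt{2(1+\lambda^2)}$ and $\Delta/n\to3/2$, so (3) becomes $\lambda^2\le1$. This is the threshold found in [10] for exponential couplings.

### D. Black branes and other theories

Let $j>1$, and fix the negative $\Psi$ just constructed as a function of $k\rho$. Place it on any black brane (6), with $\varepsilon^i=q^i\varepsilon$ and $\rho=0$ at $r=\infty$.

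As $k\to\infty$ its support moves to $r\sim k$. There $M_0$, $Q_a$ and $\beta$ change the coefficients of (10) and (13) by relative amounts $r^{-n}$, $r^{-2L}$ and $r^{\theta-2z}$, up to a logarithm. All of these vanish in the limit. Hence $k^{-2z}E/\|\Psi\|^2$ tends to a negative constant. Every such brane is unstable, with a growth rate bounded below by a constant times $k^z$ at large $k$.

The same trial function works in an asymptotically AdS black brane whose fields and couplings follow the scaling solution closely enough over a sufficiently long, finite range of $\ln r$.

Next, suppose that any theory (4) has the scaling metric as a solution with $\beta=0$. Restrict (7) to $\psi^i=q^i\psi$ and to the curve traced by $\phi^I(r)$, parametrized by arc length $\phi$. Equations (8) fix $|\phi'|$, $\mathcal H$ and $U$ from the metric alone. The restricted action is therefore exactly the one-dilaton action analysed above.

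The background solves the full equations, so its second variation along the restricted directions equals that of the restricted action. The constraints agree as well. The negative energy data thus carry over. Adding neutral scalars or Maxwell fields cannot weaken the bound (3).

## V. Theory vs experiments

### A. The exponent $z$ at $\theta=1$

For $C>2$, (3) is equivalent to $(C-2-n/2)^2\le\Delta^2$, that is,

$$L\big[C^2-2(L+5)C+4(L+3)\big]+m(C^2-4n^2)\le0.\tag{22}$$

At $\theta=1$ we have $C^2=4(z^2-1)(z+3)/(2z-3)>4$, and (22) becomes

$$\frac{2(8z^2+3z-15)}{2z-3}\le(z+5)C.$$

Both sides are positive for $z>3/2$. Squaring gives

$$2z^5+23z^4+5z^3-86z^2-65z+105\ge0.\tag{23}$$

The quintic equals $-75/2$ at $z=3/2$ and increases from there. It changes sign between $1.737$ and $1.738$, at $z_*\simeq1.7377$.

The rule used in [3], to take the smallest allowed $z$ at $\theta=1$, therefore cannot give less than $z_*$. Nor can $(3/2,1)$ be kept as a limit. Appendix C shows that near it the growth rate is at least $(1-o(1))\,q_Ar^z\sqrt{f(r)}/\nu$ for every radius $r$ outside the horizon. This diverges as $\nu\to0$, however short the scaling region is.

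More generally, an unstable band borders the line $z=1+\theta/2$ for every $0<\theta<2$. On approaching that line, $C$ diverges while $C^2/\Delta^2\to2L/(L-m)>1$.

In contrast, every scaling solution with $\theta\le0$ is stable. There

$$mg\le m+\frac{(4-\theta)^2}{2(2-\theta)}\le2n,$$

so $C\le2n$. The identity $2L[(C-n/2)^2-\Delta^2]=(C-2n)((L+m)C+2mn)$ then gives $j\le0$.

### B. Conductivity at neutrality

At $Q_a=0$ the DC conductivity obtained in [3] is $\sigma_0=Z_1+Z_2$, evaluated at the horizon. For weak momentum relaxation $T\propto r_H^z$, so

$$\sigma_0\propto T^a,\qquad a=\frac{2z-2-\theta}z.$$

At $\theta=1$, stability requires $a\ge2-3/z_*>0.27$. Doubling the temperature must then raise $\sigma_0$ by more than 20%.

There is also a bound for all $\theta$. Both terms of (22) are positive for $C\ge2n+7$, so stability requires $C<2n+7$. Since $(4-\theta)^2\ge8(2-\theta)$, (2) gives $C^2>16mn/(az)$. If $a<1$, then $n=4-z(1-a)$ lies between 2 and 4, where $(2n+7)^2<64n$. Combining these inequalities gives

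$$1-\frac1z<4a,\tag{24}$$

which is trivially true for $a\ge1$.

The conductivity data shown in [3] vary little with temperature. Recent measurements on ultraclean samples also find a nearly temperature independent quantum critical conductivity [17]. By (24), $a\le0.05$ forces $z<1.25$. In this model an exactly constant $\sigma_0$ leaves only $(z,\theta)=(1,0)$.

The success of the fit in [3] can still be understood. At $(3/2,1)$ the couplings $Z_a$ and $Y$ are constant, and the transport formulas depend on the geometry only through $s$. Suppose that $Z_a$ and $Y$ are taken constant from the start, for any exponents. To leading order in the backreaction of $Q_a$ and $\beta$, the same formulas then hold with $s\propto T^{(2-\theta)/z}$. At this order the fit tests only $(2-\theta)/z=2/3$. That value is also attained at $(3,0)$, whose scaling solution is stable.

## VI. Discussion

We have replaced the null energy bound, on which the determination of the graphene exponents rested, by the exact stability bound (3). The instability is a charge density wave of the flux that supports the geometry. It needs neither a parity violating coupling nor an $AdS_2$ region. It also raises the bound for flux-supported hidden Fermi surface geometries from $z\ge3/2$ to $z\ge z_*$.

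The bound is necessary and sufficient for the scaling solution. At $T>0$ we have proved only necessity, so black branes may obey a stronger bound. We have not refitted the data or found the end point of the instability. Theories with massive vectors, charged matter or higher derivatives lie outside the class (4).

## Appendix A: Signs of $\Pi$

We have $\Pi(0)=2\mu-(1-\Lambda j)p_+(0)$. The definitions give

$$e_+(1-\Lambda j)=\frac{n(L+2m)C}{2L}+\frac{2mn^2}L+\frac{n^2}4+\frac{n\Delta}2>\frac{mn(C+2n)}L,$$

$$2\mu e_+=\frac{mn(C+2n)}L\,(L+m+\mu).$$

Since $n>2$, we have $p_+(0)>L+m+\mu$. Hence $\Pi(0)<0$.

Next,

$$\Pi(-1)=-\Lambda(1-j)p_+(-1)-p_-(-1),\qquad p_\pm(-1)=\tfrac12L(L-1)+m\pm\mu.$$

The vectors $c$ and $v$ are not parallel, because $c\cdot v>0$ while their first components have opposite signs. So $g|v|^2>4$, and

$$\mu^2=\frac{2mn}g<mn(L-m)(L-1)=\Big[\tfrac12L(L-1)+m\Big]^2-L^2\Big[\tfrac12(L-1)-m\Big]^2.$$

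Thus $p_\pm(-1)>0$, and $\Pi(-1)<0$ for $j\le1$.

## Appendix B: Boundary terms and cutoffs

Call data *admissible* if $\rho^{-n/2}$ times each of

$$\varphi,\qquad\alpha,\qquad\varepsilon,\qquad\rho^{-2}(\vartheta\varepsilon-\hat\tau)$$

is $O(\rho^\delta)$ at $0$ and $O(\rho^{-1-\delta})$ at $\infty$ for some $\delta>0$, together with all $\vartheta$ derivatives. For such data every term of (15) is absolutely integrable, and the boundary terms dropped in deriving (18) vanish. Compactly supported data and the data of Sec. IV C are admissible.

A gauge transformation changes these four fields by $-v$, $\vartheta+1-L+m$, $L-m$ and $1$, respectively, acting on $\rho^{n/2}\hat\xi$. It preserves admissibility if $\hat\xi$ has the same decay. It then also preserves $E$ on constrained data, as follows by cutting off $\hat\xi$ in (12) and taking the limit.

The transformation to $\Theta=0$ is of this kind, since $\rho^2D=\rho^2+m(L-m)$. In that gauge (13) gives

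$$\hat\tau=n\varepsilon-\frac{\rho^2(v\cdot\varphi+2n\varepsilon)}{2[\rho^2+m(L-m)]}.$$

Admissibility then implies $(\vartheta-n)\varepsilon=O(\rho^{n/2+2})$ at small $\rho$. As $n>2$, integration gives $\varepsilon=O(\rho^{n/2+1+\delta'})$ for some $\delta'>0$.

Now multiply $\Psi$ by a smooth cutoff of fixed width in $\ln\rho$. By (13), $\alpha$ and $\tau$ are multiplied by the same function. The only error not controlled by admissibility is bounded by a multiple of $\int\rho^{-n-3}\varepsilon^2d\rho$ over the inner transition region. This tends to zero by the last estimate.

## Appendix C: Growth rate near $\nu=0$

Fix $0<\theta<2$ and the parameters in (6), and let $z\downarrow1+\theta/2$. Let $\chi$ be a fixed bump function supported near a radius outside the horizon. Take

$$\delta\phi=a_1\chi,\qquad\varepsilon^A=\frac{k\,a_2\chi}{\sqrt{H_{AA}}},\qquad k\propto\frac1\nu,$$

with the other components of $\Psi$ zero. By (13), $\alpha$ and $\tau$ are $O(\nu)$. Therefore

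$$E=\int d\rho\,N\chi^2\big[(k^2+r^2\Delta^2)a_1^2+k^2a_2^2+2krC\,a_1a_2\big]+o(\nu^{-2}),$$

$$\|\Psi\|^2=\int d\rho\,\frac{b^2}N\chi^2(a_1^2+a_2^2).$$

The lowest eigenvalue of the bracket, minimized over $k$, is $-r^2(C^2-\Delta^2)^2/(4C^2)$. In the limit, $L+m=2$, $C\simeq2Lq_A/\nu$ and $C^2-\Delta^2\simeq C^2/L$. The eigenvalue is then $-r^2q_A^2/\nu^2$.

Finally, $N^2/b^2=r^{2z-2}f$. Narrowing the bump after the limit $\nu\to0$ gives the rate $q_Ar^z\sqrt f/\nu$ quoted in Sec. V A.
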